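\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\IH}{I\!H}
\newcommand{\Mb}{\overline M}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\lowm}{\underline{\mathfrak m}}
\newcommand{\upm}{\overline{\mathfrak m}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Short proofs of the Hodge and signature theorems for manifolds
with fibration boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

On a closed manifold, harmonic forms compute the cohomology and the
signature. On an incomplete manifold, what they compute depends on how the
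metric degenerates and on which closed extension of $d$ is used. Cheeger
\cite{Ch} found that conical metrics lead to middle perversity intersection
cohomology, and Nagase \cite{N} constructed metrics leading to other
perversities. For a bundle of cones with odd dimensional link, Cheeger and
Dai \cite{CD} showed that the singular stratum contributes to the signature
the invariant $\tau$ which Dai \cite{Dai} had met in the adiabatic limit of
the eta invariant. Hunsicker and Mazzeo \cite{HM} removed the parity
assumption.

Hunsicker \cite{H} joined these results to the classical ones for manifolds
with boundary, by proving a Hodge theorem and a signature theorem for a one
parameter family of metrics. Bei \cite{Bei} later extended the Hodge theorem
to spaces with many strata, and Friedman and Hunsicker \cite{FH} studied how
the signatures behave under gluing. This paper gives short proofs of both
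theorems of \cite{H}.

Let $\Mb$ be a compact $n$-manifold with interior $M$ and boundary $Y$, and
let $\phi:Y\to B$ be a fibre bundle whose fibre $F$ is a closed manifold of
dimension $f$. The fibre may vary with the component of $B$, provided that
$f$ does not. Collapsing each fibre to a point gives a compact space
$X=M\cup B$. Fix a collar $[0,1)\times Y$ with coordinate $r$. For
$c\ge0$, let $g_c$ be a metric on $M$ which near $Y$ is quasi-isometric to
\[
dr^2+r^{2c}\tilde h+\phi^*ds_B^2 ,
\]
where $\tilde h$ is a symmetric two-tensor on $Y$ that is positive definite
along the fibres. The range considered in \cite{H} is $0\le c\le1$.

The domain of $d_{\max}$ consists of the $L^2$ forms whose distributional
differential is in $L^2$, and $d_{\min}$ is the closure of $d$ on compactly
supported smooth forms. Their cohomologies are $H^*_{\max}(M,g_c)$ and
$H^*_{\min}(M,g_c)$. With the same notation for the codifferential, the
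corresponding spaces of harmonic forms are
\[
\calH^*_{M,m}=\ker d_{\max}\cap\ker\delta_{\min},\qquad
\calH^*_{m,M}=\ker d_{\min}\cap\ker\delta_{\max}.
\]
We identify a perversity with its value $p$ on $B$. As in \cite{H},
$\IH^*_p(X,B)$ means intersection cohomology when $0\le p\le f-1$. It means
$H^*(M)$ when $p<0$, and $H^*(X,B)$ when $p\ge f$. The perversity dual to
$p$ is $q=f-1-p$. We write $[[x]]$ for the greatest integer strictly less
than $x$.

\begin{theorem}\label{th:hodge}
Let $p=[[\frac f2+\frac1{2c}]]$ if $c>0$ and $p=f$ if $c=0$, and let
$q=f-1-p$. Then
\[
H^*_{\min}(M,g_c)\cong\calH^*_{m,M}\cong\IH^*_p(X,B),\qquad
H^*_{\max}(M,g_c)\cong\calH^*_{M,m}\cong\IH^*_q(X,B).
\]
\end{theorem}

In terms of the middle perversities $\lowm=\lfloor\frac{f-1}2\rfloor$ and
$\upm=\lceil\frac{f-1}2\rceil$, we have $p=\lowm+l$ and $q=\upm-l$, where
$l=[[1+\frac1{2c}]]$ for even $f$ and $l=[[\frac12+\frac1{2c}]]$ for odd
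$f$. This is the form in which \cite{H} states the theorem.

Now let $\Mb$ be oriented, and give $Y$ the boundary orientation. Assume that
$4$ divides $n$, since otherwise all the signatures below are zero by
convention. For dual perversities $p\ge q$, the natural map
$\IH^{n/2}_p\to\IH^{n/2}_q$ and the intersection pairing between these
spaces define a symmetric form on the image. Its signature is $\sigma_p(X)$.
Let $\sigma(M)$ be the signature of the image of $H^{n/2}(\Mb,Y)$ in
$H^{n/2}(M)$. Dai's invariant is a sum $\tau=\sum_{s\ge2}\tau_s$, with one
term for each page of the Leray--Serre spectral sequence of $\phi$; see
Section~\ref{s:bundles}.

\begin{theorem}\label{th:sign}
If $p=\lfloor f/2\rfloor+k$ with $k\ge0$, then
\[
\sigma_p(X)=\sigma(M)+\sum_{s\ge2+2k}\tau_s .
\]
For the perversity $p$ of Theorem~\ref{th:hodge}, this is also the signature
of $\int_M\omega\wedge\omega'$ on $H^{n/2}_{\min}(M,g_c)$.
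\end{theorem}

Every dual pair $p\ge q$ is covered. In \cite{H} this perversity is written
$\lowm+k$, with the labelling of Section 2.1 of that paper, which for even
$f$ exchanges the two middle perversities. An example in
Section~\ref{s:page} shows that the formula must be read in this way.

The main simplification is in Theorem~\ref{th:sign}. The proof in \cite{H},
which follows \cite{CD}, first establishes Novikov additivity for $\sigma_p$
and cuts off the cone bundle. It then computes three truncated spectral
sequences and the maps between them, and analyses a nested block matrix. We
do not cut $X$, and we compute none of these groups. Instead we compare two
\emph{consecutive} perversities, directly on closed forms on $\Mb$. Stokes'
theorem and duality on a single page show that their signatures differ by a
single $\tau_s$. We have not found this argument in the literature.

For Theorem~\ref{th:hodge} we keep the sheaf theoretic plan of
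\cite{H,HM,Bei} and shorten the local calculation. The Green operator of $F$
reduces it to scalar forms on a box, where one estimate handles every power
of $r$. No smoothing, K\"unneth theorem or limit at the tip of the cone is
needed, and $c=0$, $c=1$ and $c>1$ are not special cases.

The tools are classical. Forms of bounded vertical degree were proposed as a
model for intersection cohomology by Goresky and MacPherson; see
\cite{Br,BHS1,Sa}, and \cite{BHS2} for their relation to $L^2$ forms.
Reduction to fibre harmonic forms is the idea behind Zucker's theorem on
warped products \cite{Z}, and radial integration goes back to \cite{Ch}.
Duality on the pages of the spectral sequence is due to Chern, Hirzebruch and
Serre \cite{CHS}. Reduction by an isotropic subspace appears in that paper
and in the proof of Novikov additivity in \cite{AS}.

\section{Background}

This section recalls standard material on intersection cohomology, fibre
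bundles and Hilbert complexes. Coefficients are real.

\subsection{Intersection Cohomology}

Let $W_j\subset\Omega^*(Y)$ be the space of forms of vertical degree at most
$j$, that is, those killed by contraction with any $j+1$ vectors tangent to
a fibre. Thus $W_j=0$ for $j<0$ and $W_j=\Omega^*(Y)$ for $j\ge f$. A nonzero
top degree form has vertical degree $f$, so for oriented $Y$
\begin{equation}\label{eq:vanish}
\int_Y\alpha\wedge\beta=0\qquad\text{if }\alpha\in W_i,\ \beta\in W_j,\ i+j<f.
\end{equation}
Let $A_j$ be the complex of smooth forms on $\Mb$ which, near $Y$, are the
pullback of a form $\alpha$ on $Y$ with $\alpha,d\alpha\in W_j$.

Let $\iota:M\to X$ be the inclusion, and let $\tr_{\le j}$ denote truncation
of a complex. Put $\calP_j=\tr_{\le j}R\iota_*\R$ for $j\ge0$ and
$\calP_j=\iota_!\R$ for $j<0$. We use two facts from \cite[\S3 and \S5]{GM}.
\begin{itemize}
\item[i)] The hypercohomology of $\calP_j$ is the finite dimensional space
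$\IH^*_{f-1-j}(X,B)$. The natural maps between perversities come from
morphisms $\calP_j\to\calP_{j'}$, $j\le j'$, which are the identity over $M$.
\item[ii)] If $M$ is oriented, the intersection pairing comes from an
isomorphism of $\calP_j$ with the Verdier dual of $\calP_{f-1-j}$, shifted
by $-n$, which is Poincar\'e duality over $M$.
\end{itemize}
For $j<0$ or $j\ge f$ these are the usual facts about the pair $(\Mb,Y)$.
The following de Rham description is known \cite{Br,BHS1,Sa}. We include a
proof so that the maps and pairings are identified for every $j$.

\begin{proposition}\label{pr:model}
We have $H^*(A_j)\cong\IH^*_{f-1-j}(X,B)$, and the inclusions
$A_j\subset A_{j+1}$ induce the natural maps. If $M$ is oriented, the
intersection pairing of $H^*(A_j)$ with $H^{n-*}(A_{f-1-j})$ is
$\int_M\omega\wedge\omega'$. In particular, this pairing is perfect.
\end{proposition}

\begin{proof}
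Imposing the conditions defining $A_j$ locally gives a complex of sheaves
$\calA_j$ on $X$, with global sections $A_j$. These sheaves are fine, since
the smooth functions which near $B$ are pulled back from $B$ act on them and
supply partitions of unity.

The stalk at a point of $B$ is the direct limit, over discs
$\Delta\subset B$, of the complexes
$\{\alpha\in\Omega^*(\Delta\times F):\alpha,d\alpha\in W_j\}$. The homotopy
operator of the radial contraction of $\Delta$ preserves $W_j$. By the
homotopy formula it therefore preserves this complex, and retracts it onto
$\tr_{\le j}\Omega^*(F)$. Hence
\begin{equation}\label{eq:stalk}
H^*(\calA_{j,x})=\bigoplus_{i\le j}H^i(F)\qquad(x\in B).
\end{equation}
So for $j\ge0$ the inclusions
$\calA_j\supset\tr_{\le j}\calA_j\subset\tr_{\le j}\iota_*\Omega^*_M$ are
quasi-isomorphisms, while for $j<0$ we have $\calA_j=\iota_!\Omega_M^*$. In
both cases $\calA_j\cong\calP_j$ in the derived category.

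For $j\le j'$, a morphism $\calP_j\to\calP_{j'}$ is determined by its
restriction to $M$. Indeed, for $j\ge0$ adjunction gives
$\Hom(\calP_j,\calP_{j'})=\Hom(\calP_j,R\iota_*\R)=\Hom(\R_M,\R_M)$, and for
$j<0$ the adjunction for $\iota_!$ gives the same answer. The inclusions
therefore induce the natural maps. By Stokes' theorem and
\eqref{eq:vanish}, integration defines a morphism from $\calA_j$ to the
complex $U\mapsto\Gamma_c(U,\calA^{n-*}_{f-1-j})^*$, which represents the
shifted Verdier dual of $\calA_{f-1-j}$. Over $M$ this morphism is Poincar\'e
duality, so by the same uniqueness it is the isomorphism of ii).
\end{proof}

\subsection{Geometry of Fibre Bundles}\label{s:bundles}

The filtration $W_*$ gives the Leray--Serre spectral sequence of $\phi$. We
index it by fibre degree and leave the total degree out of the notation:
\begin{equation}\label{eq:pages}
Z_s^j=\{\alpha\in W_j:d\alpha\in W_{j-s+1}\},\qquad
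E_s^j=Z_s^j\big/\big(Z_{s-1}^{j-1}+dZ_{s-1}^{j+s-2}\big).
\end{equation}
The differential $d_s:E_s^j\to E_s^{j-s+1}$ is induced by $d$, and
$E_2^j=H^*(B;H^j(F))$, with local coefficients.

\begin{proposition}[cf.\ \cite{CHS}]\label{pr:pages}
If $Y$ is oriented and $s\ge2$, then $\int_Y\alpha\wedge\beta$ induces a
perfect pairing of $E_s^j$ with $E_s^{f-j}$.
\end{proposition}

\begin{proof}
The pairing is well defined by \eqref{eq:vanish} and Stokes' theorem. The
local systems $H^j(F)$ and $H^{f-j}(F)$ are dually paired into the
orientation system of $B$, and for $s=2$ the pairing is the resulting
Poincar\'e duality on $B$. By Stokes' theorem $d_s$ is its own transpose up
to sign, so perfectness passes from $E_s$ to its cohomology $E_{s+1}$.
\end{proof}

By definition \cite{Dai}, $\tau_s$ is the signature of the symmetric form
which pairs $\alpha$ with $d_s\beta$, for $\alpha,\beta\in\bigoplus_iE_s^i$
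of total degree $n/2-1$. This form couples $E_s^i$ only to $E_s^{f+s-1-i}$,
and two distinct coupled summands together have signature zero. Hence
$\tau_s=0$ unless $s=f+1-2j$ for an integer $j\ge0$, and in that case
\begin{equation}\label{eq:tau}
\tau_s=\text{the signature of }\int_Y\alpha\wedge d\beta
\text{ on }E_s^{f-j}\text{ in total degree }n/2-1 .
\end{equation}

\subsection{Hilbert Complexes}\label{s:hilbert}

The adjoints of $d_{\max}$ and $d_{\min}$ are $\delta_{\min}$ and
$\delta_{\max}$. If either complex has finite dimensional cohomology, then
its differential has closed range and its cohomology is isomorphic to its
space of harmonic forms \cite[Corollary 2.5]{BL}.

Suppose that $M$ is oriented and $H^*_{\max}$ is finite dimensional. Closed
range passes from $d_{\max}$ to its adjoint
$\delta_{\min}=\pm*d_{\min}*$, so
$H^*_{\min}\cong\calH^*_{m,M}=*\calH^{n-*}_{M,m}$. It follows that
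$\int_M\omega\wedge\omega'$, which is well defined on
$H^*_{\min}\times H^{n-*}_{\max}$ by adjointness, is a perfect pairing.

\section{Proof of Theorem \ref{th:hodge}}

By Proposition~\ref{pr:model} and Section~\ref{s:hilbert}, it is enough to
show that there are inclusions
\[
A_p\subset\calD(d_{\max}),\qquad A_q\subset\calD(d_{\min})
\]
and that they induce isomorphisms on cohomology. We first deduce this from a
local statement, Lemma~\ref{lem:poincare}, and then prove that statement.

Fix a metric on $F$. A point of $B$ has a basis of neighbourhoods in $X$
which meet $M$ in $R\times F$, where
\[
R=(0,\epsilon)\times(-\epsilon,\epsilon)^b,\qquad b=\dim B,\quad\epsilon<1,
\]
has coordinates $z=(r,x)$. For small $\epsilon$, the metric $g_c$ is
quasi-isometric there to $dr^2+dx^2+r^{2c}ds_F^2$. So if $\omega_j$ is the
part of $\omega$ of degree $j$ in $F$, we may use the norm
\begin{equation}\label{eq:norm}
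\|\omega\|^2=\sum_j\int_R\|\omega_j\|^2_{L^2(F)}\,r^{c(f-2j)}\,dr\,dx .
\end{equation}
For $0\le j\le f$, the weight $r^{c(f-2j)}$ is integrable exactly when
$j\le p$. In particular $A_p\subset\calD(d_{\max})$.

\begin{lemma}\label{lem:poincare}
Every closed $L^2$ form on $R\times F$ can be written as $h+d\eta$, where
$\eta\in L^2$ and $h$ is a sum of harmonic forms on $F$ of degrees at most
$p$. The form $h$ is unique.
\end{lemma}

\noindent\emph{The maximal complex.}
Let $\calL$ be the complex of sheaves on $X$ of forms $\omega$ on $M$ for
which $\omega$ and $d\omega$ are square integrable near each point of $X$.
Its global sections are $\calD(d_{\max})$. It is fine, because the partitions
of unity used for $\calA_j$ have bounded differentials. By \eqref{eq:stalk}
and Lemma~\ref{lem:poincare}, the inclusion $\calA_p\subset\calL$ is an
isomorphism on stalk cohomology at points of $B$. The same holds at points of
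$M$, by the lemma with $F$ a point and $c=0$. Hence
$H^*(A_p)\to H^*_{\max}$ is an isomorphism.

\medskip\noindent\emph{The minimal complex.}
If $q<0$, the forms in $A_q$ have compact support and so lie in
$\calD(d_{\min})$. If $q\ge0$, then $c>0$, and the inequality
$p+1\ge\frac f2+\frac1{2c}$ says that $c(f-2q)\ge1$. Let $\psi$ be a smooth
function vanishing near $0$ and equal to $1$ on $[1,\infty)$, and put
$\psi_t=\psi(r/t)$. For $\omega\in A_q\subset A_p$ and small $t$,
\[
\|d\psi_t\wedge\omega\|^2\le Ct^{-2}\int_0^tr\,dr\le C .
\]
Thus $\psi_t\omega\to\omega$ in $L^2$ as $t\to0$, while $d(\psi_t\omega)$
stays bounded. The graph of $d_{\min}$ is weakly closed, so
$\omega\in\calD(d_{\min})$.

If $M$ is oriented, consider the composite
\[
H^*(A_q)\longrightarrow H^*_{\min}\cong(H^{n-*}_{\max})^*
\cong H^{n-*}(A_p)^* .
\]
It is given by integration, so it is an isomorphism by
Proposition~\ref{pr:model}. Hence the first arrow is an isomorphism. If $M$
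is not orientable, apply this to the orientation double cover, whose boundary
again fibres over $B$ with $f$-dimensional fibres, and take the parts
invariant under the deck transformation.

It remains to prove Lemma~\ref{lem:poincare}. All derivatives below are
distributional.

\subsection{A preliminary proposition}

Let $L^2_a$ be the space of forms on $R$ which are square integrable for the
measure $r^a\,dr\,dx$.

\begin{proposition}\label{pr:box}
For every real $a$, each closed $\omega\in L^2_a$ equals $\kappa+d\eta$,
where $\eta\in L^2_a$ and $\kappa$ is a constant function lying in $L^2_a$.
\end{proposition}

\begin{proof}
Write $\omega=\alpha+dx_1\wedge\beta$, with no $dx_1$ in $\alpha$ or $\beta$.
Take averages in $x_1$ against a fixed test function of integral $1$, and let
$\eta$ be the $x_1$-primitive of $\beta$ with average zero. Then
$\eta\in L^2_a$, since the weight does not involve $x_1$. We have
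$\omega-d\eta=\alpha-d'\eta$, where $d'$ is the differential in the other
variables. This form is closed and contains no $dx_1$, so it is independent
of $x_1$ and equals its own average. Averaging commutes with $d'$, so it is
the average of $\alpha$, and it lies in $L^2_a$.

Repeating this with $x_2,\dots,x_b$, we may assume that
$\omega=\kappa(r)+v(r)\,dr$. As $\omega$ is closed, $\kappa$ is constant. Put
$\eta(r)=\int_{r_0}^rv(t)\,dt$, with $r_0=0$ if $a\le0$ and $r_0=\epsilon$ if
$a>0$. In both cases $r^a\le t^a$ for $t$ between $r_0$ and $r$. By the
Cauchy--Schwarz inequality the integral converges, and
\[
r^a|\eta(r)|^2\le\int_0^\epsilon t^a|v(t)|^2\,dt .
\]
Therefore $\eta\in L^2_a$.
\end{proof}

\subsection{Poincar\'e lemma}

\begin{proof}[Proof of Lemma~\ref{lem:poincare}]
Let $P$ be the harmonic projection of $F$, and let
$G=\delta_F\Delta_F^{-1}(1-P)$. By the Hodge theorem $G$ is bounded on
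$L^2(F)$, and $d_FG+Gd_F=1-P$. Write forms on $R\times F$ as
$\sum\theta_I\wedge dz^I$, and let $G$ and $P$ act on the coefficients
$\theta_I$. Since $G$ has odd degree and commutes with $\partial/\partial
z_i$, it anticommutes with the differential of $R$. So
\[
dG+Gd=1-P,\qquad dP=Pd
\]
on smooth forms, and by transposition on distributional forms. Both $P$ and
$G$ are bounded for the norm \eqref{eq:norm}. For $G$, this is because it
lowers $j$ by one, which multiplies the weight by $r^{2c}\le1$.

If $\omega$ is closed and in $L^2$, we obtain
\[
\omega=dG\omega+\sum_ih_i\wedge\omega_i .
\]
Here the $h_i$ are an orthonormal basis of homogeneous harmonic forms on $F$,
and $\omega_i$ is a closed form on $R$ lying in $L^2_{a_i}$, where
$a_i=c(f-2\deg h_i)$. By Proposition~\ref{pr:box},
$\omega_i=\kappa_i+d\eta_i$. The constant $\kappa_i$ lies in $L^2_{a_i}$, so
it vanishes unless $\deg h_i\le p$. We may therefore take
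$h=\sum\kappa_ih_i$ and $\eta=G\omega+\sum(-1)^{\deg h_i}h_i\wedge\eta_i$.

For uniqueness, suppose that $h=d\eta$. Then $h=dP\eta$. Every term of
$dP\eta$ contains some $dz_i$, and no term of $h$ does, so $h=0$.
\end{proof}

\section{Intersection pairings and additivity}

From now on $\Mb$ is oriented and $4$ divides $n$. For $2j\le f-1$, put
\[
V_j=\{\omega\in A_j^{n/2}:d\omega=0\},\qquad
Q(\omega,\omega')=\int_M\omega\wedge\omega' .
\]
Since $A_j\subset A_{f-1-j}$, Proposition~\ref{pr:model} shows that $Q$
descends to the finite dimensional space $H^{n/2}(A_j)$, where it is the form
defining $\sigma_{f-1-j}(X)$. Thus $Q$ has finite rank on $V_j$.

We write $\sgn$ for the signature of a possibly degenerate symmetric form of
finite rank. It does not change when the form is pulled back by a linear
surjection. The forms in $V_j$ have compact support when $j<0$, so
\begin{equation}\label{eq:ends}
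\sgn V_q=\sigma_p(X),\qquad \sgn V_j=\sigma(M)\quad(j<0).
\end{equation}

The only additivity we need is the following piece of linear algebra.

\begin{lemma}\label{lem:add}
Let $V$ be a real vector space with a symmetric bilinear form of finite rank.
Suppose that $V',T\subset V$ are orthogonal subspaces with
$(V'\cap T)^\perp=V'+T$. Then $\sgn V=\sgn V'+\sgn T$.
\end{lemma}

\begin{proof}
Pulling back by $V'\oplus T\to V'+T$ gives $\sgn(V'+T)=\sgn V'+\sgn T$. The
subspace $V'\cap T$ is isotropic, so it suffices to show that
$\sgn L^\perp=\sgn V$ for every isotropic $L$. Dividing by the radical, which
lies in $L^\perp$, we may assume that $V$ is nondegenerate and finite
dimensional. Write $L^\perp=L\oplus N$. Then $N$ is nondegenerate, and
$N^\perp$ has dimension $2\dim L$ and contains $L$. So $\sgn N^\perp=0$, and
$\sgn V=\sgn N=\sgn L^\perp$.
\end{proof}

\section{Signature of one page}\label{s:page}

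Theorem~\ref{th:sign} follows by summing the next lemma over $j$.

\begin{lemma}\label{lem:step}
If $0\le2j\le f-1$ and $s=f+1-2j$, then $\sgn V_j=\sgn V_{j-1}+\tau_s$.
\end{lemma}

\begin{proof}
Fix a cutoff function $\chi(r)$ supported in the collar and equal to $1$ near
$Y$. Extend each form $\alpha$ on $Y$ to the form $\tilde\alpha=\chi\alpha$
on $\Mb$. For $\alpha$ of degree $n/2-1$ and $\omega\in V_j$, Stokes' theorem
gives
\begin{equation}\label{eq:stokes}
\int_Md\tilde\alpha\wedge\omega=\int_Y\alpha\wedge\omega|_Y .
\end{equation}
With our value of $s$, the definitions \eqref{eq:pages} read
\[
Z_s^{f-j}=\{\alpha\in W_{f-j}:d\alpha\in W_j\},\qquad
Z_{s+1}^{f-j}=\{\alpha\in W_{f-j}:d\alpha\in W_{j-1}\},
\]
\[
E_{s+1}^j=Z_{s+1}^j\big/\big(Z_s^{j-1}+dZ_s^{f-j}\big).
\]
Below, $\alpha$ and $\beta$ always have degree $n/2-1$. Put
\[
T=\{d\tilde\alpha:\alpha\in Z_s^{f-j}\}\subset V_j .
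\]
By \eqref{eq:stokes}, $Q(d\tilde\alpha,d\tilde\beta)=\int_Y\alpha\wedge
d\beta$. So the form on $T$ and the form \eqref{eq:tau} pull back, under
surjections, to the same form on $Z_s^{f-j}$. Hence $\sgn T=\tau_s$.

We now check the hypotheses of Lemma~\ref{lem:add} with $V=V_j$ and
$V'=V_{j-1}$. By \eqref{eq:stokes} and \eqref{eq:vanish}, $T$ is orthogonal
to $V_{j-1}$, because $(f-j)+(j-1)<f$. In particular $V_{j-1}+T$ is
orthogonal to
\[
L=V_{j-1}\cap T=\{d\tilde\alpha:\alpha\in Z_{s+1}^{f-j}\}.
\]
Conversely, suppose that $\omega\in V_j$ is orthogonal to $L$. The form
$\omega|_Y$ is closed and lies in $W_j$, so it has a class in $E_{s+1}^j$. By
\eqref{eq:stokes} this class annihilates $E_{s+1}^{f-j}$, so it is zero by
Proposition~\ref{pr:pages}. Thus $\omega|_Y-d\alpha\in W_{j-1}$ for some
$\alpha\in Z_s^{f-j}$. This says that $\omega-d\tilde\alpha\in V_{j-1}$.
Hence $L^\perp=V_{j-1}+T$, and Lemma~\ref{lem:add} applies.
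\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sign}]
By \eqref{eq:ends} and Lemma~\ref{lem:step},
\[
\sigma_p(X)=\sigma(M)+\sum_{0\le j\le q}\tau_{f+1-2j}.
\]
We have $f+1-2q=2+2k$ for odd $f$, and $f+1-2q=3+2k$ for even $f$. By
Section~\ref{s:bundles}, $\tau_s$ vanishes unless $s=f+1-2j$ with $j\ge0$.
The sum therefore equals $\sum_{s\ge2+2k}\tau_s$, also when $q<0$ and it is
empty. The last assertion of the theorem holds because the isomorphism
$H^{n/2}(A_q)\to H^{n/2}_{\min}$ is induced by an inclusion of forms.
\end{proof}

Here is the example promised in the introduction. Let $\Mb$ be a $4$-disc
bundle of Euler number $1$ over $S^3\times S^1$, and fibre $Y$ over $B=S^3$,
so that $F=S^1\times S^3$. The Gysin sequence gives $\dim H^3(Y)=1$. Hence
$d_3:H^0(B;H^3(F))\to H^3(B;H^1(F))$ is nonzero, and $\tau_3=\pm1$. By
Theorem~\ref{th:sign} with $k=0$, this term contributes to $\sigma_2(X)$.
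Writing $p=2$ as $\lowm+1$, with the usual value $\lowm=1$, would wrongly
start the sum at $\tau_4$.

\section{Further work}

Hunsicker \cite{H} asks for a $\tau$-invariant of singular sets with more
than one stratum. Lemma~\ref{lem:step} suggests changing the perversity on
one stratum at a time and looking for an analogue of the subspace $T$. The
missing ingredient is a replacement for Proposition~\ref{pr:pages} when the
link is itself singular, and we do not address that here.

\end{document}
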